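\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Standing notation}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\red}{red}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
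\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\smallsetminus}

\title{Face enumeration for arbitrary matroid polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matroid polytopes, face enumeration, cyclic flats, cd-index, unimodality}

\begin{document}

\begin{abstract}
We give a formula for the $f$-vector of the base polytope of an arbitrary matroid, as a sum over pairs of chains of cyclic flats. For connected split matroids it reduces to a theorem of Ferroni and Schr\"oter. For every matroid, the face numbers and even the cd-index are determined by the lattice of cyclic flats, their ranks and sizes, and the list of modular pairs among them. The $f$-vector can be computed in time polynomial in the number of elements and the number of cyclic flats. We also show that these $f$-vectors need not be unimodal and can have arbitrarily many peaks.
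\end{abstract}

\maketitle

\section{Introduction}

\noindent
The base polytope $\PP(\M)$ of a matroid $\M$ is the convex hull of the indicator vectors of its bases. We are interested in its \textbf{$f$-polynomial}
\[ f_{\PP(\M)}(t)=\sum_i f_i\,t^i, \]
in which $f_i$ counts the faces of dimension $i$.

Many matroid invariants are valuative, meaning that they respect all linear relations among indicator functions of base polytopes. Such an invariant depends only on the \textbf{configuration} of $\M$, which is the abstract lattice of cyclic flats labelled with their ranks and sizes. This was shown for the Tutte polynomial by Eberhardt \cite{Eb}, and in general by Bonin and Kung \cite{BK}, building on Derksen and Fink \cite{DF}. Face numbers fall outside this theory. Ferroni and Schr\"oter \cite{FS} exhibit two matroids on six elements with the same configuration and different $f$-vectors.

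They also identified the missing information for connected \textbf{split matroids}, whose proper non-empty cyclic flats are pairwise incomparable. For such a matroid of rank $k$ on $n$ elements, their main theorem reads
\begin{equation}\label{eq:FS}
f_{\PP(\M)}=f_{\Delta_{k,n}}-\sum_{r,h}\lambda_{r,h}\,u_{r,k,h,n}-\sum_{\alpha,\beta,a,b}\mu_{\alpha,\beta,a,b}\,w_{\alpha,\beta,a,b}.
\end{equation}
Here $\Delta_{k,n}$ is the hypersimplex, $u$ and $w$ are explicit polynomials, and $\lambda$ counts cyclic flats by rank and size. The numbers $\mu$ count \textbf{modular pairs} of cyclic flats, that is, pairs with $\rk F+\rk G=\rk(F\cap G)+\rk(F\cup G)$. In \cite[Section~3]{FS} they ask whether an explicit formula exists for arbitrary matroids, and which data it would require.

Kim \cite{Kim} had earlier studied flags of faces in rank two. Faustini and Vargas \cite{FV} extended \eqref{eq:FS} to the cd-index, again for connected split matroids, and theirs is the most general result of this kind known to us. For any generalized permutohedron, the antipode formula of Aguiar and Ardila \cite{AA} and a theorem of Gruji\'c, Pe\v{s}ovi\'c and Stojadinovi\'c \cite{GPS} write the $f$-polynomial as a signed sum over all chains of subsets of the ground set. That sum requires the dimension of the face belonging to each chain. It is the starting point of our argument.

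\subsection*{Main results}
We remove the hypothesis that $\M$ is split, and with it connectedness. Loops and coloops do not affect the faces of $\PP(\M)$, so we discard them. Call a pair $(\bF,\bG)$ of chains of proper non-empty cyclic flats \textbf{modular} if every member of $\bF$ forms a modular pair with every member of $\bG$. Chains may be empty.

\begin{thmA}
For every matroid $\M$ without loops and coloops,
\[ f_{\PP(\M)}(t)=\sum_{(\bF,\bG)\text{ modular}}(-1)^{|\bF|+|\bG|}\,W_{\bF,\bG}(t). \]
The polynomial $W_{\bF,\bG}$ depends only on the rank and size of $\M$, the ranks and sizes of the members of the two chains, and the sizes of their pairwise intersections.
\end{thmA}

This is Theorem~\ref{thm:main}. Proposition~\ref{prop:explicit} gives $W_{\bF,\bG}$ in terms of multinomial coefficients. In a connected split matroid each chain has at most one member, and we recover \eqref{eq:FS} term by term.

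Two chains suffice because a direct sum decomposition, with any number of summands, is certified by listing the summands forwards and backwards. As a result the $f$-vector, which is not linear in the indicator function of $\PP(\M)$, is quadratic in it. The same holds for flags of faces (Theorem~\ref{thm:flags}), which leads to Corollary~\ref{cor:data}:

\begin{thmB}
The flag $f$-vector of $\PP(\M)$, and hence its cd-index, is determined by the configuration of $\M$ together with the set of modular pairs of cyclic flats.
\end{thmB}

The sum in Theorem~A can be exponentially long in the number of cyclic flats, whereas \eqref{eq:FS} is short. Theorem~\ref{thm:algorithm} shows that efficiency also survives in general.

\begin{thmC}
Given the cyclic flats of $\M$ and their ranks, the $f$-vector of $\PP(\M)$ can be computed in time polynomial in the number of elements and the number of cyclic flats.
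\end{thmC}

Section~\ref{sec:final} settles three further problems from \cite{FS}. We count the faces of independence polytopes, we show that $f$-vectors of base polytopes can have arbitrarily many peaks, and we show that no bounded number of initial entries determines the rest.

\section{The number of faces of arbitrary matroids}

\subsection{The set up}
We use standard matroid terminology, and refer to \cite{BdM} for cyclic flats. Faces are non-empty unless stated otherwise. The bracket $[\,\cdot\,]$ is $1$ on true statements and $0$ on false ones. The Euler characteristic $\chi$ is the linear functional on the span of indicator functions of polytopes that is $1$ on every non-empty polytope.

\begin{notation}
The matroid $\M$ has rank $k$, ground set $E$ of size $n>0$, and no loops or coloops. We write $\PP=\PP(\M)$, $x(S)=\sum_{i\in S}x_i$ and $\Delta=\{x\in[0,1]^E: x(E)=k\}$. The union of the circuits contained in $S$ is $\cyc S$. The cyclic flats form a lattice $\ZZ$, with $F\vee G=\cl(F\cup G)$ and $F\wedge G=\cyc(F\cap G)$. The symbols $\bF,\bG,\bV$ denote chains in $\ZZ\sm\{\varnothing,E\}$.
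\end{notation}

For $x\in\Delta$ put $\delta_x(S)=\rk S-x(S)$. We call $S$ \textbf{tight} at $x$ if $\delta_x(S)=0$, and \textbf{violated} if $\delta_x(S)<0$. For $L\subseteq\ZZ$, let $\PP_L$ consist of the points of $\Delta$ that violate no member of $L$. The following facts are standard. Apart from the statements about $\ZZ$, we also use them for minors with loops or coloops.

\begin{itemize}
\item[(T1)] The function $\delta_x$ is submodular and does not increase under $\cl$ or $\cyc$. Hence it is submodular on the lattice $\ZZ$, and $\PP=\PP_\ZZ$.
\item[(T2)] Let $x\in\PP$. Two sets are both tight if and only if they form a modular pair whose union and intersection are tight. If $S$ is tight, so are $\cl S$ and $\cyc S$, and then $x=0$ on $\cl S\sm S$ and $x=1$ on $S\sm\cyc S$.
\item[(T3)] A chain $\varnothing=S_0\subset\dots\subset S_\ell=E$ is tight exactly on the face $\prod_i\PP(\M|S_i/S_{i-1})$ of $\PP$. This face maximizes every positive combination of the functionals $x(S_i)$. Moreover $\dim\PP=n-c(\M)$, where $c$ counts connected components.
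\end{itemize}

A family of sets is \textbf{modular} if all its members are tight at one point of $\PP$, or equivalently at one basis.

Throughout, $\sigma$ denotes the relative interior of a positive-dimensional face of $\Delta$. It comes with a partition $E=C\sqcup D\sqcup A$, where $x=1$ on $C$, $x=0$ on $D$, and $0<x<1$ on $A$. The \textbf{trace} of a set $S$ is $S\cap A$. If $\PP$ meets $\sigma$, then $\PP\cap\overline\sigma$ is a copy of the base polytope of the minor $\M_\sigma=\M/C\sm D$ on $A$. At a point $x\in\PP\cap\sigma$ the sets $C$ and $C\cup A$ are tight, and $S\subseteq A$ is tight in $\M_\sigma$ exactly when $S\cup C$ is tight in $\M$. With (T2) this gives:

\begin{itemize}
\item[(T4)] At $x\in\PP\cap\sigma$, the tight sets of $\M_\sigma$ are the traces of the tight sets of $\M$, and also the traces of the tight cyclic flats. On tight cyclic flats, taking traces turns $\vee,\wedge$ into $\cup,\cap$.
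\end{itemize}

The next lemma, which is presumably folklore, shows that the two meanings of ``modular'' for a pair of chains agree.

\begin{lemma}\label{lem:twochains}
The family $\bF\cup\bG$ is modular if and only if $(F,G)$ is a modular pair for all $F\in\bF$ and $G\in\bG$.
\end{lemma}

\begin{proof}
Necessity follows from (T2). For sufficiency, extend the chains to $\varnothing=F_0\subset\dots\subset F_p=E$ and $\varnothing=G_0\subset\dots\subset G_q=E$, and put $X_{ij}=F_i\cap G_j$. After contracting their intersection, $F_{i-1}$ and $G_{j-1}$ are skew, and so are their subsets. Hence $(X_{i-1,j},X_{i,j-1})$ is a modular pair, and the minor $\M|X_{ij}/(X_{i-1,j}\cup X_{i,j-1})$ has rank
\[ \rk X_{ij}-\rk X_{i-1,j}-\rk X_{i,j-1}+\rk X_{i-1,j-1}. \]
Choose a basis of each of these minors and let $B$ be the union. By induction $B\cap X_{ij}$ spans $X_{ij}$, and by telescoping it has $\rk X_{ij}$ elements. So $B$ is a basis at which every $X_{ij}$ is tight.
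\end{proof}

\subsection{Layered permutations and four technical lemmas}
A permutation $\pi$ of $\{1,\dots,m\}$ is \textbf{layered} if it cuts this set into consecutive intervals and reverses each of them. The lengths $m_1,\dots,m_\ell$ of the intervals are determined by $\pi$. Put
\[ \theta_\pi(t)=\prod_{i=1}^\ell\theta_{m_i}(t),\qquad \theta_m(t)=-t^m\binom{-1/t}{m}=\frac{(-1)^{m-1}}{m!}\prod_{j=1}^{m-1}(1+jt). \]
The empty permutation has $\theta_\pi=1$. For an ordered partition $\bA=(A_1,\dots,A_m)$ into non-empty sets, put
\[ \bS(\bA,\pi)=\{A_{\pi(1)}\cup\dots\cup A_{\pi(i)}:0<i<m\},\qquad \bS(\bA)=\bS(\bA,\mathrm{id}). \]

\begin{lemma}\label{lem:layers}
Let $\N$ be any matroid on a non-empty set $A$. For $\pi$ layered, let $Q(\bA,\pi)$ be the possibly empty face of $\PP(\N)$ on which $\bS(\bA)$ and $\bS(\bA,\pi)$ are tight. If it is non-empty, either chain alone cuts it out. For every function $h$ on faces, extended by $h(\varnothing)=0$,
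\[ \sum_Q h(Q)\,t^{\dim Q}=\sum_{\bA=(A_1,\dots,A_m)}\ \sum_{\pi\text{ layered}}\theta_\pi(t)\,t^{|A|-m}\,h(Q(\bA,\pi)). \]
\end{lemma}

\begin{proof}
For a chain $\bS$ of the form $\varnothing=S_0\subset\dots\subset S_\ell=A$, put $\N_i=\N|S_i/S_{i-1}$ and $Q_\bS=\prod_i\PP(\N_i)$. The relatively open normal cone of a face $Q$ has dimension $|A|-\dim Q$. It is partitioned into the relatively open braid cones of the chains with $Q_\bS=Q$, and the cone of $\bS$ has dimension $\ell$. As in \cite{AA,GPS}, it follows that $\sum_{\bS:Q_\bS=Q}(-1)^\ell=(-1)^{|A|-\dim Q}$. Since $|A|-\dim Q_\bS=\sum_i c(\N_i)$, we get
\[ \sum_Q h(Q)\,t^{\dim Q}=t^{|A|}\sum_\bS h(Q_\bS)\prod_{i=1}^\ell\Bigl(-(-1/t)^{c(\N_i)}\Bigr). \]
Let $s_m(\N_i)$ count the ordered partitions of the ground set of $\N_i$ into $m$ non-empty separators. Then $y^{c(\N_i)}=\sum_m\binom ym s_m(\N_i)$, so the right-hand side equals
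\begin{equation}\label{eq:grouped}
\sum_\bS h(Q_\bS)\prod_{i=1}^\ell\ \sum_{m\ge1}\theta_m(t)\,s_m(\N_i)\,t^{|S_i\sm S_{i-1}|-m}.
\end{equation}

A chain $\bS$ with an ordered partition of each $S_i\sm S_{i-1}$ is the same as a pair $(\bA,\pi)$ with $\pi$ layered. Both $\bS(\bA)$ and $\bS(\bA,\pi)$ refine $\bS$. Inside $S_i\sm S_{i-1}$, the first consists of the initial unions of blocks, and the second of their complements. A set and its complement are both tight at a point of $\PP(\N_i)$ exactly when they are separators, and then they are tight everywhere. Therefore $Q(\bA,\pi)=Q_\bS$ if all blocks are separators of their $\N_i$, and $Q(\bA,\pi)=\varnothing$ otherwise. Both claims follow.
\end{proof}

The second lemma replaces chains of subsets by chains of cyclic flats.

\begin{lemma}\label{lem:lift}
Let $x\in\PP\cap\sigma$, and let $\bS$ be a chain of non-empty proper subsets of $A$. Then
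\[ \sum_\bG(-1)^{|\bG|}=(-1)^{|\bS|}\,[\,\bS\text{ is tight at $x$ in }\M_\sigma\,], \]
where $\bG$ runs over the chains that are tight at $x$ and whose set of traces is $\bS$.
\end{lemma}

\begin{proof}
If $\bS$ is not tight, the sum is empty by (T4). Otherwise build $\bG$ from the bottom, one trace at a time. Let $Z$ be the last member chosen, or $\varnothing$ at the start, and let $S$ be the next trace. By (T4), the tight cyclic flats with trace $S$ that contain $Z$ form a non-empty poset with a maximum. The sum of $(-1)^{\text{size}}$ over its non-empty chains is therefore $-1$.
\end{proof}

For $\bF=\varnothing$, the third lemma is a form of the known expansion of a matroid into Schubert matroids along chains of cyclic flats \cite{Ha,Fe}.

\begin{lemma}\label{lem:violated}
Let $T$ be a sublattice of $\ZZ$ containing $\varnothing$ and $E$. Let $x\in\Delta$, and let $\bF\subseteq T$ be tight at $x$. Then
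\[ [x\in\PP_T]=\sum_\bV(-1)^{|\bV|}, \]
summed over all $\bV\subseteq T$ whose members are violated at $x$ and for which $\bF\cup\bV$ is a chain.
\end{lemma}

\begin{proof}
If $x\in\PP_T$, only $\bV=\varnothing$ occurs. Suppose that some $Z\in T$ is violated. For tight $F$, one of $Z\wedge F$ and $Z\vee F$ is violated, by (T1). Applying this to the members of $\bF$ in increasing order, we find a violated element in an interval $I$ of $T$ between consecutive members of $\bF\cup\{\varnothing,E\}$.

The sum is a product over such intervals, so it suffices to show that the factor of $I$ vanishes. Let $V$ be the poset of violated elements of $I$, and let $Z_0\in V$ minimize $\delta_x$ on $I$. For $Z\in V$,
\[ \delta_x(Z\wedge Z_0)\le\delta_x(Z)+\delta_x(Z_0)-\delta_x(Z\vee Z_0)\le\delta_x(Z)<0. \]
Comparable order-preserving maps are homotopic \cite[Section~10]{Bj}. So the relations $Z\ge Z\wedge Z_0\le Z_0$ show that $V$ is contractible, and the factor is zero.
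\end{proof}

The last lemma will confine our sums to modular families. For a face $Q$ of $\PP$, let $T(Q)$ be the sublattice of cyclic flats that are tight on all of $Q$.

\begin{lemma}\label{lem:local}
Let $L\subseteq\ZZ$, and let $Q$ run over the faces of $\PP$ with $L\subseteq T(Q)$.
\begin{itemize}
\item[(a)] $\sum_Q(-1)^{\dim Q}=[\,L\text{ is modular}\,]$.
\item[(b)] If $L$ is tight at $x\in\Delta$, then $\sum_Q(-1)^{\dim Q}[x\in\PP_{T(Q)}]=[x\in\PP]$.
\end{itemize}
\end{lemma}

\begin{proof}
These $Q$ are the faces of the possibly empty face $R$ on which $L$ is tight, so (a) is Euler's relation. The Brianchon--Gram theorem \cite{BR} says that $\one_R$ is the sum, over the faces $Q$ of $R$, of $(-1)^{\dim Q}$ times the indicator function of the tangent cone of $R$ at $Q$. The point $x$ in (b) satisfies the constraints of $\Delta$ and the equations of $L$. Hence it lies in that cone exactly when $x\in\PP_{T(Q)}$, and it lies in $R$ exactly when $x\in\PP$.
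\end{proof}

\subsection{Face counting for arbitrary matroids}
Extend a chain $\bG$ to $\varnothing=G_0\subset\dots\subset G_q=E$. The points of $\Delta$ at which $\bG$ is tight form a product of $q$ hypersimplices, which we call $\Delta_\bG$. Let $K$ be a face of $\Delta_\bG$, and let $A$ be the set of coordinates that are not constant on $K$. List the non-empty sets $A\cap(G_j\sm G_{j-1})$ in order as $\bA=(A_1,\dots,A_m)$, so that $\dim K=|A|-m$. We call $K$ \textbf{admissible} for $(\bF,\bG)$ if:
\begin{itemize}
\item[(A1)] no $G\in\bG$ has $G\cap A\in\{\varnothing,A\}$;
\item[(A2)] every $F\in\bF$ satisfies $x(F)\ge\rk F$ on $K$, strictly if $F\cap A\in\{\varnothing,A\}$;
\item[(A3)] the sets $F\cap A$, for those $F\in\bF$ that are tight on all of $K$, form the chain $\bS(\bA,\pi)$ for a layered permutation $\pi=\pi(K)$.
\end{itemize}
Define
\[ W_{\bF,\bG}(t)=\sum_{K\text{ admissible}}\theta_{\pi(K)}(t)\,t^{\dim K}. \]

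\begin{theorem}\label{thm:main}
For every matroid $\M$ without loops and coloops,
\[ f_{\PP(\M)}(t)=\sum_{(\bF,\bG)\text{ modular}}(-1)^{|\bF|+|\bG|}\,W_{\bF,\bG}(t). \]
\end{theorem}

The polynomial $W_{\bF,\bG}$ refers only to $k$, the two chains and their ranks. Up to a permutation of $E$, two chains are determined by the sizes of their members and of their pairwise intersections. So $W_{\bF,\bG}$ depends only on the data listed in Theorem~A. In particular, we never need to know how three pairwise incomparable cyclic flats intersect, although many of them may be tight on one face.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex $K$ is admissible exactly when $\bG=\varnothing$ and $K$ violates every member of $\bF$. By Lemma~\ref{lem:violated} with $T=\ZZ$, these terms add up to the number of bases of $\M$.

Every other face of $\PP$ or of $\Delta_\bG$ has its relative interior in exactly one $\sigma$. Fix $\sigma$. For an ordered partition $\bA$ of $A$ and a layered $\pi$, let $R(\bA,\pi)$ be the set of $x\in\PP\cap\sigma$ at which $\bS(\bA)$ and $\bS(\bA,\pi)$ are tight in $\M_\sigma$. Apply Lemma~\ref{lem:layers} to $\M_\sigma$ with $h(Q)=[Q\text{ meets }\sigma]$. The faces of $\PP$ with relative interior in $\sigma$ thus contribute
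\[ \sum_{\bA,\pi}\theta_\pi(t)\,t^{|A|-m}\,[R(\bA,\pi)\neq\varnothing], \]
and this is trivially true as well when $\PP$ misses $\sigma$. Fix $\bA$ and $\pi$, and write $R=R(\bA,\pi)$. It remains to prove that
\begin{equation}\label{eq:goal}
[R\ne\varnothing]=\sum(-1)^{|\bF|+|\bG|},
\end{equation}
summed over the modular pairs $(\bF,\bG)$ for which $\sigma\cap\Delta_\bG$ is the relative interior of an admissible face with blocks $\bA$ and permutation $\pi$.

We first prove a pointwise identity. Let $\bG$ run over the chains with set of traces $\bS(\bA)$, and $\bF_0$ over those with set of traces $\bS(\bA,\pi)$. Using Lemma~\ref{lem:lift} twice, for all $x\in\sigma$ we have
\[ [x\in R]=\sum_{\bF_0,\bG}(-1)^{|\bF_0|+|\bG|}\,[\,\bF_0\cup\bG\text{ is tight at }x\,]\,[x\in\PP]. \]
In each term, expand $[x\in\PP]$ by Lemma~\ref{lem:local}(b) with $L=\bF_0\cup\bG$. Next expand each $[x\in\PP_{T(Q)}]$ by Lemma~\ref{lem:violated} with the tight chain $\bF_0$. Finally, sum over $Q$ by Lemma~\ref{lem:local}(a). The result is
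\begin{equation}\label{eq:pointwise}
[x\in R]=\sum_{\bF_0,\bV,\bG}(-1)^{|\bF_0|+|\bV|+|\bG|}\,[x\in H]\prod_{V\in\bV}\bigl(1-[x(V)\le\rk V]\bigr).
\end{equation}
Here $H$ is the set of points of $\sigma$ at which $\bF_0\cup\bG$ is tight. The sum is restricted to triples for which $\bF=\bF_0\sqcup\bV$ is a chain and $\bF\cup\bG$ is modular. By Lemma~\ref{lem:twochains}, the latter means that $(\bF,\bG)$ is modular.

Multiplied out, \eqref{eq:pointwise} is a linear relation among finitely many sets, each an intersection of $\sigma$ with a polytope. Choose a polytope inside $\sigma$ that meets all the non-empty ones. Restricting to it and applying $\chi$ replaces each set by $1$ or $0$, according to whether it is non-empty. The left-hand side becomes $[R\neq\varnothing]$. Apart from its sign, the term of $(\bF_0,\bV,\bG)$ becomes
\begin{equation}\label{eq:term}
\sum_{\bV'\subseteq\bV}(-1)^{|\bV'|}\,[\,\text{some point of $H$ violates no member of }\bV'\,].
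\end{equation}

The traces of $\bF_0$ are unions of blocks, so $x(F)$ is constant on $\sigma\cap\Delta_\bG$ for $F\in\bF_0$. Hence $H$ is either empty or equal to $\sigma\cap\Delta_\bG$, the relative interior of a face $K$ of $\Delta_\bG$. Assume the latter. Since $K$ is a product of hypersimplices and $\bV$ is a chain, a greedily chosen vertex $v$ of $K$ minimizes $x(V)$ for all $V\in\bV$ at once. Suppose that some point of $H$ does not violate $V$. Then $x(V)$ is constant on $K$ or $v(V)<\rk V$, and in both cases the points of $H$ near $v$ do not violate $V$. So the bracket in \eqref{eq:term} is the product of the brackets for the single members of $\bV'$. Consequently \eqref{eq:term} is $1$ if every member of $\bV$ is violated on all of $H$, and $0$ otherwise.

An inequality $x(F)\ge\rk F$ holds on $K$ exactly when $F$ is tight on all of $K$ or violated on all of $H$. The surviving triples therefore correspond bijectively to the pairs in \eqref{eq:goal}, with $\bF_0$ the set of members of $\bF$ that are tight on $K$.
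\end{proof}

Write $g_{r,h}=f_{\Delta_{r,h}}-\binom hr$ for the polynomial counting the positive-dimensional faces of a hypersimplex.

\begin{example}\label{ex:split}
Suppose that the proper non-empty cyclic flats are pairwise incomparable. Then $W_{\varnothing,\varnothing}=f_{\Delta_{k,n}}$ and $W_{\varnothing,\{G\}}=0$. For $F$ of rank $r$ and size $h$, the polynomial $W_{\{F\},\varnothing}$ counts the faces of $\Delta$ whose whole relative interior violates $F$, and $W_{\{F\},\{F\}}=g_{r,h}\,g_{k-r,n-h}$. Applying the theorem to the matroid with polytope $\PP_{\{F\}}$ gives
\[ W_{\{F\},\varnothing}-W_{\{F\},\{F\}}=f_\Delta-f_{\PP_{\{F\}}}, \]
which is the definition of $u_{r,k,h,n}$ in \cite{FS}.

If $F\ne G$ is a modular pair, then $\rk F+\rk G=k+|F\cap G|$. Tightness of both forces $x=1$ on $F\cap G$ and $x=0$ outside $F\cup G$. So $\pi$ is the transposition, and
\[ W_{\{F\},\{G\}}+W_{\{G\},\{F\}}=-(1+t)\,g_{\alpha,a}\,g_{\beta,b}, \]
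where $a=|F\sm G|$, $b=|G\sm F|$, $\alpha=\rk F-|F\cap G|$ and $\beta=\rk G-|F\cap G|$. This is $-w_{\alpha,\beta,a,b}$, and we have recovered \eqref{eq:FS}.
\end{example}

\begin{example}
The matroid $\mathsf U_{1,2}\oplus\mathsf U_{1,2}\oplus\mathsf U_{1,2}$ has six chains with one member and six with two. Grouped by $|\bG|$, the admissible faces with $A=E$ contribute
\[ t^5+6\,(1+\theta_2)\,t^4+6\,(1+2\theta_2+\theta_3)\,t^3=t^3. \]
Indeed $\PP$ is a $3$-cube, and the cube itself is its only face with no constant coordinate.
\end{example}

\subsection{Explicit formulas}
Extend $\bF$ and $\bG$ to $F_0,\dots,F_p$ and $G_0,\dots,G_q$ as before, and let $n_{ij}=|(F_i\sm F_{i-1})\cap(G_j\sm G_{j-1})|$. For $p\times q$ matrices $a,c$ of non-negative integers with $a_{ij}+c_{ij}\le n_{ij}$, put
\[ a_j=\sum_i a_{ij},\qquad \rho_j=\rk G_j-\rk G_{j-1}-\sum_i c_{ij}, \]
\[ \nu_i=\sum_j\Bigl(\sum_{i'\le i}c_{i'j}+\max\Bigl\{0,\ \rho_j-\sum_{i'>i}a_{i'j}\Bigr\}\Bigr). \]
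Number the non-zero columns of $a$ by $1,\dots,m$. For $0<i<p$, cut the matrix $a$ below row $i$ if $\nu_i=\rk F_i$ and no column has non-zero entries on both sides of the cut.

\begin{proposition}\label{prop:explicit}
We have
\[ W_{\bF,\bG}(t)=\sum_{a,c}\theta_\pi(t)\,t^{-m}\prod_{i,j}\frac{n_{ij}!\ t^{a_{ij}}}{a_{ij}!\,c_{ij}!\,(n_{ij}-a_{ij}-c_{ij})!}, \]
summed over the pairs $(a,c)$ with the following properties.
\begin{itemize}
\item[(0)] For each $j$, either $a_j=\rho_j=0$ or $0<\rho_j<a_j$.
\item[(1)] If $q>1$, then $a_1>0$ and $a_q>0$.
\item[(2)] For $0<i<p$ we have $\nu_i\ge\rk F_i$, strictly if $a$ vanishes in all rows up to $i$ or in all rows after $i$.
\item[(3)] Each strip produced by the cuts has at most one non-zero column. Read from top to bottom, the numbers of these columns form a layered permutation $\pi$.
\end{itemize}
\end{proposition}

\begin{proof}
For a face $K$ of $\Delta_\bG$, let $a_{ij}$ and $c_{ij}$ count the coordinates in $(F_i\sm F_{i-1})\cap(G_j\sm G_{j-1})$ that are non-constant and constantly $1$, respectively. The matrices that occur are those satisfying (0), and the multinomial coefficients count the faces with given matrices. The minimum of $x(F_i)$ on $K$ is $\nu_i$, and $x(F_i)$ is constant on $K$ exactly when $F_i\cap A$ is a union of blocks. So (1)--(3) restate (A1)--(A3).
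\end{proof}

\subsection{Flag numbers of arbitrary matroids}
For a polytope $P$, put
\[ \Fl_j(P)=\sum_{Q_1\supseteq\dots\supseteq Q_j}t_1^{\dim Q_1}\cdots t_j^{\dim Q_j}, \]
summed over weakly decreasing sequences of faces. These polynomials contain the flag $f$-vector, and they are multiplicative under cartesian products. Let $v_\bF$ be the indicator function of the set of points of $\Delta$ that violate every member of $\bF$. It equals $\sum_{\bF'\subseteq\bF}(-1)^{|\bF'|}\one_{\PP_{\bF'}}$, where each $\PP_{\bF'}$ is the polytope of a Schubert matroid.

\begin{theorem}\label{thm:flags}
For each $j$ there is a bilinear form $\Phi_j$ on the span of the indicator functions of polytopes in $\mathbb R^E$, with values in $\mathbb Q[t_1,\dots,t_j]$, independent of $\M$ and invariant under permutations of $E$, such that
\[ \Fl_j(\PP)=\Phi_j(\one_\PP,\one_\PP)=\sum_{(\bF,\bG)\text{ modular}}(-1)^{|\bF|+|\bG|}\,\Phi_j(v_\bF,v_\bG). \]
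\end{theorem}

Invariants of two matroids that are valuative in each argument were used, for a different purpose, by Berget and Fink \cite{BF}.

\begin{proof}
We claim that there are coefficients $\omega_j(\bS,\bT)$, indexed by pairs of chains of subsets of a non-empty set and invariant under bijections, such that every matroid $\N$ on that set satisfies
\begin{equation}\label{eq:omega}
\Fl_j(\PP(\N))=\sum_{\bS,\bT}\omega_j(\bS,\bT)\,[\,\bS\cup\bT\text{ is modular in }\N\,].
\end{equation}
For $j=0$ take two empty chains with coefficient $1$. For $j>0$ apply Lemma~\ref{lem:layers} with $t=t_1$ and with $h=\Fl_{j-1}$ in the remaining variables. If $Q(\bA,\pi)$ is non-empty, it is a product of base polytopes of matroids $\N_i$ on the blocks $A_i$. These are the successive minors along $\bS(\bA)$, and also those along $\bS(\bA,\pi)$, because either chain cuts out the face. Expand each $\Fl_{j-1}(\PP(\N_i))$ by induction over pairs of chains $(\bS_i,\bT_i)$ in $A_i$. Let $\bS$ be the refinement of $\bS(\bA)$ by the $\bS_i$, and $\bT$ the refinement of $\bS(\bA,\pi)$ by the $\bT_i$. By (T3),
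\[ [Q(\bA,\pi)\ne\varnothing]\prod_i[\,\bS_i\cup\bT_i\text{ is modular in }\N_i\,]=[\,\bS\cup\bT\text{ is modular in }\N\,]. \]
This proves \eqref{eq:omega} and gives a recursion for $\omega_j$.

Let $P^\bS$ be the face of a polytope $P$ that maximizes $w(x)=\sum_{S\in\bS}x(S)$. The map $\one_P\mapsto\one_{P^\bS}$ is known to extend linearly \cite{Mc}. Indeed,
\[ [x\in P^\bS]=[x\in P]-\lim_{\varepsilon\downarrow0}\lim_{\eta\downarrow0}\chi\bigl(P\cap\{y:\|y-x\|_\infty\le\varepsilon,\ w(y)\ge w(x)+\eta\}\bigr). \]
So we may define a bilinear form by
\[ \Phi_j(\one_{P_1},\one_{P_2})=\sum_{\bS,\bT}\omega_j(\bS,\bT)\,\chi\bigl(\one_{P_1^\bS}\cdot\one_{P_2^\bT}\bigr). \]
The first equality of the theorem is then \eqref{eq:omega}.

For the second, fix $\bS$, $\bT$ and $x\in\Delta$, and let $T_x$ be the set of cyclic flats that are tight at $x$. Whether a feasible point maximizes a linear functional depends only on the constraints that are active at it. By M\"obius inversion on the subsets of $T_x$, there are thus numbers $\psi(L)$ with
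\[ [x\in\PP_T^\bS\cap\PP_T^\bT]=[x\in\PP_T]\sum_{L\subseteq T\cap T_x}\psi(L)\qquad\text{for all }T\subseteq\ZZ. \]
Applying Lemma~\ref{lem:local}(b) to each $L$ yields
\[ [x\in\PP^\bS\cap\PP^\bT]=\sum_Q(-1)^{\dim Q}\,[x\in\PP_{T(Q)}^\bS\cap\PP_{T(Q)}^\bT], \]
where $Q$ runs over all faces of $\PP$. Hence
\[ \Phi_j(\one_\PP,\one_\PP)=\sum_Q(-1)^{\dim Q}\,\Phi_j(\one_{\PP_{T(Q)}},\one_{\PP_{T(Q)}}). \]
By Lemma~\ref{lem:violated} we have $\one_{\PP_{T(Q)}}=\sum_{\bF\subseteq T(Q)}(-1)^{|\bF|}v_\bF$. Insert this in both arguments, and sum over $Q$ using Lemmas~\ref{lem:local}(a) and~\ref{lem:twochains}.
\end{proof}

\begin{corollary}\label{cor:data}
Suppose that two matroids without loops and coloops admit an isomorphism of their lattices of cyclic flats that preserves ranks and sizes and matches up the modular pairs. Then their base polytopes have the same flag $f$-vector.
\end{corollary}

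\begin{proof}
By invariance, $\Phi_j(v_\bF,v_\bG)$ depends only on the data listed in Theorem~A. The sets $F\cap G$ and $F\wedge G$ have the same nullity. So for a modular pair,
\[ |F\cap G|=|F\wedge G|-\rk(F\wedge G)+\rk F+\rk G-\rk(F\vee G), \]
which is determined by the configuration.
\end{proof}

\subsection{Face numbers in polynomial time}

\begin{theorem}\label{thm:algorithm}
Given the cyclic flats of $\M$ and their ranks, $f_{\PP(\M)}$ can be computed in time polynomial in $n$ and $|\ZZ|$.
\end{theorem}

We say \emph{efficiently} for this time bound. All numbers below have polynomially many digits. Ranks are given by $\rk S=\min_{Z\in\ZZ}(\rk Z+|S\sm Z|)$. The cyclic flats of a minor are among the intersections of its ground set with members of $\ZZ$, so they can be listed efficiently.

A \emph{path sum} is a sum over the chains of a poset of polynomial size, in which each summand is a product of efficiently computable factors that involve one member or two consecutive members. Dynamic programming evaluates it efficiently. For example, Lemma~\ref{lem:violated}, summed over the vertices $B$ of the hypersimplex, writes the number of bases $b(\N)$ of a minor $\N$ as a path sum over pairs $(Z,|B\cap Z|)$.

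By (T3), imposing tight sets one at a time produces either the empty face or the polytope of a direct sum $\N'$ of minors of $\N$. The number of bases of $\N'$ at which a further chain $\varnothing=S_0\subseteq\dots\subseteq S_r$, ending in the ground set, is tight in $\N$ equals
\begin{equation}\label{eq:bases}
\prod_{i=1}^r[\rk_{\N'}S_i=\rk_\N S_i]\cdot b(\N'|S_i/S_{i-1}).
\end{equation}
Signed sums of these numbers over chains are therefore path sums.

Our recursion runs over a small class of minors. For a modular pair of sets put
\[ \M[S,T]=\M|T/(S\cap T)=\M|(S\cup T)/S. \]
If $S$ and $T$ are cyclic flats, we call this minor a \textbf{window} of $\M$. There are at most $|\ZZ|^2$ windows, and they have no loops or coloops.

\begin{lemma}\label{lem:window}
If $S$ is a union of circuits, $T$ is a flat and $(S,T)$ is modular, then $\M[S,T]$ is a window up to loops and coloops. Every window of a window of $\M$ is a window of $\M$.
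\end{lemma}

\begin{proof}
By (T2), the family $\{S,T,\cl S,\cyc T\}$ is modular. Deleting the loops of $\M[S,T]$ gives $\M[\cl S,T]$. Removing from it the coloops of $\M|T$ gives $\M[\cl S,\cyc T]$.

Now let $(S',T')$ be a modular pair of cyclic flats in a window $\N=\M[S,T]$. Then $S''=S\cup S'$ is a union of circuits of $\M$, and $T''=T'\cup(S\cap T)$ is a flat. Take a point of $\PP$ at which $S$ and $T$ are tight, and replace its coordinates on $T\sm S$ by a point of $\PP(\N)$ at which $S'$ and $T'$ are tight. Then $S''$ and $T''$ are tight, so they form a modular pair. Since $\N[S',T']=\M[S'',T'']$, the first part applies.
\end{proof}

With $s_m$ as in the proof of Lemma~\ref{lem:layers}, define
\[ e_m(\M)=\sum_{\sigma\text{ meeting }\PP(\M)}s_m(\M_\sigma)\,t^{|A|-m}. \]
This is unchanged by adding loops or coloops. By \eqref{eq:goal} with one block, $[\PP\text{ meets }\sigma]$ is the sum of $(-1)^{|\bF|}$ over the chains whose members are violated on all of $\sigma$. For a given $F$, that condition depends only on $|A|$, $|C|$, $|A\cap F|$ and $|C\cap F|$. Hence $e_1$ is a path sum.

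\begin{lemma}\label{lem:step}
For $m\geq2$, the polynomial $e_m(\M)$ can be computed efficiently from the values of $e_1$ and $e_{m-1}$ on the windows of $\M$.
\end{lemma}

\begin{proof}
A \emph{marking} of $\M$ is a set $\sigma$ meeting $\PP$, together with an ordered partition $(A_1,A_2)$ of $A$ into non-empty separators of $\M_\sigma$. Give it the weight $s_{m-1}(\M_\sigma|A_2)\,t^{|A|-m}$, so that the total weight is $e_m(\M)$. For a set with trace $\varnothing$, $A_1$, $A_2$ or $A$, tightness does not depend on the point of $\PP\cap\sigma$. By (T4), the tight cyclic flats with any one of these traces have a smallest and a largest member.

Let $Y\in\ZZ$. A marking of $\M|Y$ is \emph{grounded} if $\varnothing$ is its only tight cyclic flat with empty trace. It is \emph{reduced} if, in addition, $Y$ is its only tight cyclic flat with trace $A$.

Let $L$ be either empty or a quadruple of cyclic flats $F_1\subseteq F_2$, $G_1\subseteq G_2$. Let $X,Y\in\ZZ$ be such that $X\wedge Y=\varnothing$ and $\{X,Y\}\cup L$ is modular. Consider the markings of $\M|Y$ with $X\cap Y\subseteq C$ in which, if $L\ne\varnothing$, the sets $F_i\cap Y$ are tight with trace $A_1$ and the sets $G_i\cap Y$ are tight with trace $A_2$. Let $\gr_L(X,Y)$ and $\red_L(X,Y)$ be the total weights of the grounded and the reduced ones. For all other pairs $(X,Y)$ set both to zero. We will use the following observation.
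\begin{itemize}
\item[($*$)] A point of $\PP(\M|Y)$ at which $Z\cap Y$ is tight for all $Z\in\{X\}\cup L$ extends by zeros and ones to a point of $\PP$ at which $\{X,Y\}\cup L$ is tight.
\end{itemize}
To see this, copy the coordinates outside $Y$ from a basis at which this family is tight, and apply (T2). We will also use the identity
\begin{equation}\label{eq:grounded}
[\,\text{the marking is grounded}\,]=\sum(-1)^r,
\end{equation}
summed over the chains $\varnothing=Z_0\subset\dots\subset Z_r\subseteq Y$ of tight cyclic flats with empty trace. It holds because these flats have a largest member.

\smallskip
\emph{Step 1: for $L\ne\varnothing$ we can compute $\gr_L$.}
Fix a chain of cyclic flats $\varnothing=Z_0\subset\dots\subset Z_r\subseteq Y$. Let $R$ be the face of $\PP(\M|Y)$ on which the $Z_i$ and the sets $Z\cap Y$, for $Z\in\{X\}\cup L$, are tight, and suppose that $R\ne\varnothing$. Then $R$ is cut out by any maximal chain in the lattice generated by these sets. So it is a product of base polytopes, one for each cell of their Venn diagram. The markings to which our chain contributes in \eqref{eq:grounded} have
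\[ A_1\subseteq(F_1\cap Y)\sm(G_2\cup X\cup Z_r),\qquad A_2\subseteq(G_1\cap Y)\sm(F_2\cup X\cup Z_r). \]
The two sets on the right are cells, if non-empty. The markings are obtained exactly by choosing a $\sigma$ in each of these two factors and a vertex in every other factor. By ($*$) and Lemma~\ref{lem:window}, the two factors are windows up to loops and coloops. They contribute a known value of $e_1$ and a known value of $e_{m-1}$, which depend on the chain only through $Z_r$. By \eqref{eq:bases}, the sum over all chains is a path sum.

\smallskip
\emph{Step 2: for every $L$, the functions $\gr_L$ and $\red_L$ determine each other efficiently.}
We show that
\begin{equation}\label{eq:triangular}
\gr_L(X,Y)=\red_L(X,Y)+\sum_{Y'\subsetneq Y}\ \sum_{X'}\kappa_L(X,Y;X',Y')\,\red_L(X',Y')
\end{equation}
for efficiently computable integers $\kappa_L$. Group the grounded markings by their smallest tight cyclic flat $Y'$ with trace $A$. The group $Y'=Y$ gives the first term. In general, a marking in the group of $Y'$ consists of a reduced marking $\xi$ of $\M|Y'$ and a basis $B$ of $\M|Y/Y'$. We count all such pairs $(\xi,B)$ that obey the constraints from $X$ and $L$, and impose groundedness by \eqref{eq:grounded}.

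The constraint $X\cap Y\subseteq C$ splits into a condition on $\xi$ and a condition on $B$. By (T2), a set $S\subseteq Y$ is tight exactly when $(S,Y')$ is modular, $S\cap Y'$ is tight for $\xi$, and $S\sm Y'$ is tight at $B$. So the constraints from $L$ split as well. Since $\xi$ is reduced, a cyclic flat $Z\subseteq Y$ is tight with empty trace exactly when
\[ (Z,Y')\text{ is modular},\qquad Z\wedge Y'=\varnothing,\qquad Z\cap Y'\subseteq C,\qquad Z\sm Y'\text{ is tight at }B. \]
Discard the choices of $Y'$ and of the chain that fail one of the conditions involving neither $\xi$ nor $B$. Each remaining chain contributes $(-1)^r$ times a product of two factors. The first is a number of bases $B$, of the form \eqref{eq:bases}. The second is the weight of the reduced $\xi$ that obey $L$ and have $(X\cup Z_r)\cap Y'\subseteq C$.

If the first factor is non-zero, we claim that the second is $\red_L(X',Y')$ with $X'=X\vee Z_r$. Every marking counted by $\red_L(X',Y')$ is clearly such a $\xi$. Conversely, combine such a $\xi$ with one of the bases $B$ and extend by ($*$). At the resulting point $X$ and $Z_r$ are tight with empty trace, and hence so is $X'$. Thus $\{X',Y'\}\cup L$ is modular. Reducedness gives $X'\wedge Y'=\varnothing$, so the tight set $X'\cap Y'$ is independent and lies in $C$. This proves the claim, and \eqref{eq:triangular} follows with path sums as coefficients. The system is unitriangular and of polynomial size.

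\smallskip
\emph{Step 3: the functions $\red_L$ with $L\neq\varnothing$ determine $\red_\varnothing$ efficiently.}
Fix $(X,Y)$. Assign to each marking counted by $\red_\varnothing(X,Y)$ the quadruple $L'=(F_1',F_2',G_1',G_2')$ of its smallest and largest tight cyclic flats with traces $A_1$ and $A_2$. Let $y_{L'}$ be the total weight assigned to $L'$.

Reducedness gives $F_2'\wedge G_2'=\varnothing$ and $F_1'\vee G_1'=Y$. By (T2), $x=1$ on $F_2'\cap G_2'$ and $x=0$ on $Y\sm(F_1'\cup G_1')$. Hence
\[ x(Z)=\rk F_1'+|(Z\sm F_1')\cap G_1'|\qquad\text{for }F_1'\subseteq Z\subseteq F_2', \]
and symmetrically between $G_1'$ and $G_2'$. So $L'$ determines all tight cyclic flats with trace $A_1$ or $A_2$. For a quadruple $L$ inside $Y$, it follows that $\red_L(X,Y)$ is $y_L$ plus the sum of the $y_{L'}$ over an efficiently computable set of other quadruples. All of these satisfy $F_1'\subseteq F_1\subseteq F_2\subseteq F_2'$ and $G_1'\subseteq G_1\subseteq G_2\subseteq G_2'$. Solve this unitriangular system and add up the $y_L$.

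\smallskip
Steps 1, 2, 3 and again 2 yield $\gr_\varnothing(\varnothing,E)$, the total weight $\gr(\M)$ of all grounded markings of $\M$. By Lemma~\ref{lem:window}, the same procedure yields $\gr(\M/X)$ for each cyclic flat $X\neq E$. Grouping all markings by their largest tight cyclic flat with empty trace gives $e_m(\M)=\sum_{X\ne E}b(\M|X)\gr(\M/X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
By Lemmas~\ref{lem:window} and~\ref{lem:step}, we can tabulate $e_1,\dots,e_n$ in turn on all windows of $\M$. Put $e=\sum_m\theta_m e_m$. Take \eqref{eq:grouped} for $\N=\M_\sigma$ and $h(Q)=[Q\text{ meets }\sigma]$, and sum over $\sigma$. In each non-zero term, use Lemma~\ref{lem:lift} to replace $\bS$ by a signed sum over chains of cyclic flats that are tight on $Q_\bS$.

Fix such a chain $\varnothing=Z_0\subset\dots\subset Z_p=E$, and put $\M_i=\M|Z_i/Z_{i-1}$. Let $J$ be the set of indices $i$ for which $Z_i\sm Z_{i-1}$ meets $A$, so that $1,p\in J$. Choosing $\sigma$ amounts to choosing a $\sigma$ that meets $\PP(\M_i)$ for each $i\in J$, and a basis of $\M_i$ for each $i\notin J$. Therefore
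\[ f_{\PP}=b(\M)+\sum_{\varnothing=Z_0\subset\dots\subset Z_p=E}\ \sum_{\{1,p\}\subseteq J\subseteq\{1,\dots,p\}}\ \prod_{i\in J}e(\M_i)\prod_{i\notin J}\bigl(-b(\M_i)\bigr). \]
Each $\M_i$ is a window, so this is a path sum.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{Formulas for independence polytopes}
Ferroni and Schr\"oter ask for the $f$-vector of the independence polytope $\mathscr I(\M)=\{x\ge0: x(S)\le\rk S\text{ for all }S\}$ when $\M$ is split. Together with Theorem~\ref{thm:main}, the following identity gives it for all matroids. Let $\iota_i(\N)$ be the number of independent flats of size $i$ in $\N$.

\begin{proposition}
We have
\[ f_{\mathscr I(\M)}(t)=\sum_{Z\in\ZZ}f_{\PP(\M|Z)}(t)\sum_i\iota_i(\M/Z)\,(1+t)^{n-|Z|-i}. \]
In particular, this polynomial is determined by the configuration and the modular pairs.
\end{proposition}

\begin{proof}
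A point $x\in\mathscr I(\M)$ has a largest set $S$ with $x(S)=\rk S$, and $S$ is a flat. Knowing the inequalities that are active at $x$ is the same as knowing $S$, the smallest face $Q$ of $\PP(\M|S)$ containing $x|_S$, and the set $U$ of positive coordinates outside $S$. The corresponding face has dimension $\dim Q+|U|$. Every triple $(S,Q,U)$ occurs, as one sees by taking small values on $U$. Hence $f_{\mathscr I(\M)}=\sum_S(1+t)^{n-|S|}f_{\PP(\M|S)}$, summed over all flats.

Now group the flats by $Z=\cyc S$. The sets $S\sm Z$ are the independent flats of $\M/Z$, and they consist of coloops of $\M|S$. Finally, the numbers $\iota_i(\M/Z)$ are the coefficients of the cloud polynomial of $Z$, which is determined by the configuration \cite{Eb}.
\end{proof}

\subsection{The shape of the face numbers}
It is asked in \cite{FS} whether the $f$-vectors of base polytopes are unimodal, and log-concavity is verified there for sparse paving matroids with at most $40$ elements. The answer is negative, and only the split case of the formula is needed to see it. Recall that proper subsets of $E$ with at least $k$ elements each, pairwise meeting in at most $k-2$ elements, are the dependent hyperplanes of a paving matroid of rank $k$.

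\begin{theorem}\label{thm:peaks}
For every $p$ there are a paving matroid and indices $i_1<j_1<i_2<\dots<j_{p-1}<i_p$ such that its base polytope satisfies $f_{i_s}>f_{j_s}<f_{i_{s+1}}$ for all $s<p$.
\end{theorem}

\begin{proof}
Let $n=2k$ tend to infinity and put $\gamma=\lceil n^{2/3}\rceil$. For $1\le s\le p$ put $d_s=8s\gamma$ and $q_s=g_{k-1,k+d_s}\,g_{1,k-d_s}$. Counting faces by their $j$ zeros and $c$ ones gives
\[ g_{k-1,k+d}=\sum_{j=0}^{d}\binom{k+d}{j}\sum_{c=0}^{k-2}\binom{k+d-j}{c}t^{k+d-j-c-1}. \]
Let $d=d_s$. Dropping the bound $c\le k-2$ changes the sum of the coefficients by a fraction $o(1)$. At $t=1$, the ratio of the terms $j-1$ and $j$ is then $2j/(k+d-j+1)=o(1)$, so the term $j=d$ dominates. Also $t\,g_{1,k-d}=(1+t)^{k-d}-1-(k-d)t$. Up to a fraction $o(1)$ of their sum, the coefficients of $q_s$ are thus those of $\binom{k+d_s}{d_s}t^{-2}(1+t)^{n-d_s}$. Put
\[ I_r=[\,k-(2r+1)\gamma,\ k-(2r-1)\gamma\,). \]
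By Chebyshev's inequality, the exponents in $I_{2s}$ carry all but a fraction $o(1)$ of $q_s(1)$. Moreover $2^{n-o(n)}\le q_s(1)\le3^n$.

Put $\lambda_s=\lceil 3.5^n/q_s(1)\rceil$, which is at most $1.8^n$ for large $n$. For each $s$, greedily choose $\lambda_s$ sets of size $k+d_s$, so that any two chosen sets meet in at most $k-3$ elements. This is possible because there are $2^{n-o(n)}$ sets of each size, while a chosen set excludes only sets within Hamming distance $o(n)$, of which there are $2^{o(n)}$.

The chosen sets are the proper non-empty cyclic flats of a paving matroid. No two of them form a modular pair, and no point of $\Delta$ violates two of them. By Example~\ref{ex:split},
\[ f_\PP=f^\circ+\sum_{s=1}^p\lambda_s q_s, \]
where $f^\circ$ counts a subset of the at most $3^n$ faces of $\Delta$. For $2\le r\le2p$, the sum $\sum_{i\in I_r}f_i$ is therefore $(1+o(1))\,3.5^n$ when $r$ is even and $o(3.5^n)$ when $r$ is odd. The intervals $I_r$ are consecutive and of equal length. Choose a largest entry in each even one and a smallest entry in each odd one.
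\end{proof}

\begin{example}
There is a sparse paving matroid of rank $60$ on $120$ elements with exactly $2^{70}$ circuit-hyperplanes. Following \cite{GS}, choose them among the $60$-subsets of $\mathbb Z/120$ with a most popular sum. Example~\ref{ex:split} gives, for $i\ge4$,
\[ f_i=\binom{120}{i+1}\sum_{j=1}^{i}\binom{119-i}{60-j}+2^{70}\left(\binom{120}{i+2}-2\binom{60}{i+2}-120\binom{61}{i+1}\right). \]
With $B=\binom{120}{60}$ we have $\binom{120}{40}>0.00118B$, $\binom{120}{51}<0.261B$ and $\binom{120}{52}<0.347B$. By Chebyshev's inequality, $\sum_{c=21}^{59}\binom{80}{c}\ge0.95\cdot2^{80}$. Hence
\[ f_{39}>1.1\cdot2^{70}B,\qquad f_{50}<0.5\cdot2^{70}B,\qquad f_{58}>0.9\cdot2^{70}B. \]
\end{example}

Another problem in \cite{FS} asks whether a bounded number of initial entries determines the whole $f$-vector.

\begin{proposition}
For every $c\ge2$ there are two connected matroids of rank two on the same ground set whose $f$-vectors are different but agree in $f_0,\dots,f_{c-1}$.
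\end{proposition}

\begin{proof}
Consider a loopless matroid of rank two with parallel classes of sizes $h_1,\dots,h_s$, and put $y=1+t$. By the rank two formula in \cite[Section~2]{FS}, $f_i$ is the coefficient of $t^{i+2}$ in
\[ y^{n+1}+(s-1)y^n-\sum_{j<\ell}y^{h_j+h_\ell+1}+(s-2)\sum_jy^{h_j+1}-\sum_jy^{n-h_j}. \]
The coefficient of $t^d$ depends only on $s$ and the first $\max\{d,1\}$ power sums of the $h_j$. Let $H=2^{c+2}$. By Prouhet's classical theorem, $\{1,\dots,H\}$ splits into two halves of equal size whose first $c+1$ power sums agree. Use the halves as class sizes. The two polynomials then agree modulo $t^{c+2}$. They are different, because $n=H(H+1)/4>3H+1$ allows the exponents $n-h_j$ to be read off.
\end{proof}

\subsection{Two questions}
The matroids in Theorem~\ref{thm:peaks} have exponentially many cyclic flats, and the algorithm of Theorem~\ref{thm:algorithm} does not treat flags. We leave the following open.

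\begin{question}
Are the $f$-vectors of the base polytopes of graphic matroids, or of lattice path matroids, unimodal?
\end{question}

\begin{question}
Can a prescribed entry of the flag $f$-vector of $\PP(\M)$ be computed in time polynomial in $n$ and $|\ZZ|$?
\end{question}

\end{document}
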